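\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{A short proof of the limit laws for the metric dimension of random forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mitsche and Ru\'e showed that the metric dimension is asymptotically normal in uniform random trees, in uniform random forests and in subcritical Erd\H{o}s--R\'enyi graphs. We give a short proof of these results. Its main step shows that trees are counted by metric dimension through an explicit substitution in Cayley's generating function.
\end{abstract}

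\maketitle

\section{Introduction}\label{sec:intro}

A set $S$ of vertices of a finite simple graph $G$ is \emph{resolving} if no two vertices have the same list of distances to the elements of $S$. Vertices in different components are at distance $\infty$. The \emph{metric dimension} $\beta(G)$ is the least size of a resolving set, with the convention that the one-vertex graph has $\beta=1$. A set is resolving exactly when it resolves each component with at least two vertices and omits at most one isolated vertex. Hence, summing over the components $K$ of $G$,
\begin{equation}\label{eq:b}
b(G):=\sum_K\beta(K)\qquad\text{satisfies}\qquad 0\le b(G)-\beta(G)\le 1 .
\end{equation}

The parameter goes back to Slater~\cite{Sla} and to Harary and Melter~\cite{HM}, who determined it for trees. We use their result in the form given by Khuller, Raghavachari and Rosenfeld~\cite{KRR}. A \emph{leg} at a vertex $v$ of a tree $T$ is a component of $T-v$ which is a path joined to $v$ by an end vertex. Let $\ell_v$ be the number of legs at $v$, and write $a_+=\max(a,0)$. Paths have metric dimension $1$, and
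\begin{equation}\label{eq:slater}
\beta(T)=\sum_{v}(\ell_v-1)_+\qquad\text{if $T$ is not a path.}
\end{equation}

Mitsche and Ru\'e~\cite{MR} found the limiting distribution of $\beta$ in two models of random forests, and our purpose is to reprove their two theorems. All graphs are labelled, and limits are taken as $n\to\infty$. We write $X^*=(X-\E X)/\sqrt{\Var X}$, and $N$ denotes a standard normal variable.

\begin{theorem}[Mitsche and Ru\'e]\label{thm:tree}
Let $H_n$ be a uniform random tree, or a uniform random forest, on $n$ vertices. Then $\beta(H_n)^*\to N$ in distribution, $\E\beta(H_n)\sim\mu n$ and $\Var\beta(H_n)\sim\sigma^2n$, where, with $q=1/(e-1)$,
\begin{align*}
\mu&=q-1+e^{-q}=0.14076941\ldots,\\
\sigma^2&=q^2-\mu-\mu^2-2q(1+q)\mu(q-\mu)=0.06374815\ldots.
\end{align*}
\end{theorem}

Komj\'athy and \'Odor~\cite{KO} later used fringe trees to give a short proof of the law of large numbers for uniform trees, with this closed form of $\mu$. Their result covers other tree models as well, but does not include the central limit theorem. General central limit theorems for additive functionals of random trees are due to Wagner~\cite{Wag}, Janson~\cite{Jan}, and Ralaivaosaona, \v{S}ileikis and Wagner~\cite{RSW}. We use none of them.

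The second model is $G(n,p)$. Its metric dimension above the connectivity threshold is studied in~\cite{BMP,DHM}, whereas here the graph is subcritical. Let $d(X,Y)$ be the supremum of $|\E h(X)-\E h(Y)|$ over differentiable $h$ with $\sup|h'|\le1$. This dominates the distance used in~\cite{MR}, whose test functions satisfy $\sup|h|+\sup|h'|\le1$.

\begin{theorem}[Mitsche and Ru\'e]\label{thm:Gnp}
Let $G\in G(n,p)$.
\begin{itemize}
\item[(i)] If $p=o(1/n)$, then $\beta(G)=n(1+o(1))$ asymptotically almost surely.
\item[(ii)] If $p=c/n$ with $0<c<1$ fixed, then $d(\beta(G)^*,N)=O(n^{-1/2})$, so that $\beta(G)^*\to N$ in distribution. Moreover $\Var\beta(G)=\Theta(n)$ and $\E\beta(G)\sim Cn$, where
\begin{equation}\label{eq:C}
C=\lambda-1+e^{-\lambda}+\frac{z+\lambda-z\lambda^2}{2c},\qquad z=ce^{-c},\quad \lambda=\frac{z}{1-z}.
\end{equation}
\end{itemize}
\end{theorem}

The constant \eqref{eq:C} equals the one derived in \cite[Lemma 4.1]{MR}. The closed form displayed in Theorem 1.2 of the arXiv version of that paper is different and is incorrect; see Remark~\ref{rem:C}.

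\medskip\noindent\textbf{Comparison of the proofs.}
The proof of Theorem~\ref{thm:tree} in~\cite{MR} suppresses vertices of degree two, enumerates several rooted families, unroots them and restores the suppressed vertices. The outcome is a system of eight equations, which is analysed with a singularity theorem for implicit functions. We replace all this by one explicit identity, Proposition~\ref{prop:id}, which we have not found in the literature. It is proved by inclusion--exclusion on marked patterns, a classical device (see \cite[Section III.7]{FS}). The singularity is then inherited from Cayley's series, and the constants are read off from the first two moments of a function of one Poisson variable.

For Theorem~\ref{thm:Gnp}, the mean follows by differentiating the same identity. Computing it from the tree generating function was suggested by a referee of~\cite{MR}, as reported at the end of that paper. In place of the joint moment calculations of~\cite{MR}, a single coupling gives both the upper bound on the variance and the normal approximation. The ideas behind this step are known. It combines the two-stage decomposition of Barbour, Karo\'nski and Ruci\'nski~\cite{BKR} with the resampling of a component, which Chen and R\"ollin~\cite{CR} applied to statistics of subcritical graphs. We give the argument in full.

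\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prel} lists the standard facts we use. Theorem~\ref{thm:tree} is proved in Section~\ref{sec:unif} and Theorem~\ref{thm:Gnp} in Section~\ref{sec:Gnp}.

\section{Preliminaries}\label{sec:prel}

\noindent\textbf{Counting trees.}
Generating functions are exponential in the number of vertices, and we use the labelled set and substitution constructions of \cite[Chapter II]{FS}. Rooted and unrooted trees are counted by
\[
R(z)=\sum_{n\ge1}n^{n-1}\frac{z^n}{n!},\qquad U(z)=\sum_{n\ge1}n^{n-2}\frac{z^n}{n!}=R(z)-\frac{R(z)^2}{2}.
\]
We have $zU'(z)=R(z)$, and $R(ce^{-c})=c$ for $0\le c\le1$. The function $R$ continues analytically to $\mathbb C\setminus[1/e,\infty)$, and $R=1-\sqrt{2\delta}+\frac23\delta+O(|\delta|^{3/2})$ as $\delta=1-ez\to0$ there (see \cite{CGHJK}, \cite[Section VI.7]{FS}). Consequently
\begin{equation}\label{eq:U}
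U\Bigl(\frac{1-\delta}{e}\Bigr)=\frac12-\delta+\frac{2\sqrt2}{3}\,\delta^{3/2}+O(|\delta|^2)
\qquad\text{uniformly for } 0<|\delta|\le5,\ |\arg\delta|\le\frac{5\pi}6 .
\end{equation}

\medskip\noindent\textbf{Singularity analysis.}
Fix the domain $\Delta=\{u\in\mathbb C: |u|<2,\ u\ne1,\ |\arg(1-u)|<2\pi/3\}$. We need one case of the transfer theorem of Flajolet and Odlyzko \cite[Theorems VI.1 and VI.3, Lemma IX.2]{FS}.

\begin{theorem}\label{thm:transfer}
Let $f$ be analytic in $\Delta$, with $|f(u)-a_0-a_1(1-u)-a(1-u)^{3/2}|\le M|1-u|^2$ throughout $\Delta$. Then, for $n\ge2$ and with an absolute implied constant,
\[
[u^n]f(u)=\frac{a\,n^{-5/2}}{\Gamma(-3/2)}+O\bigl((|a|+M)n^{-3}\bigr).
\]
\end{theorem}

\noindent\textbf{Stein's equation.}
The only input from Stein's method is the following \cite[Lemma 2.4]{CGS}.

\begin{lemma}\label{lem:stein}
If $\sup|h'|\le1$, the equation $f'(w)-wf(w)=h(w)-\E h(N)$ has a solution $f$ such that $|f'(w)-f'(w')|\le2|w-w'|$ for all real $w,w'$.
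\end{lemma}

\noindent\textbf{Components of $G(n,p)$.}
Let $p=c/n$ with $c<1$. The order $|K|$ of the component of a given vertex is stochastically dominated by the total progeny of a branching process with $\mathrm{Bin}(n,p)$ offspring. That progeny has mean $1/(1-c)$ and variance at most $c/(1-c)^3$, so
\begin{equation}\label{eq:comp}
\E|K|^2\le(1-c)^{-3}.
\end{equation}

\medskip\noindent\textbf{Passing from $\beta$ to $b$.}
Let $G$ be any random graph with $\tau^2=\Var b(G)>1$. By \eqref{eq:b}, the centred versions of $b(G)$ and $\beta(G)$ differ by at most $1$ in $L^2$. Thus their standard deviations differ by at most $1$, as do the means of $b(G)$ and $\beta(G)$, and $\E|b(G)^*-\beta(G)^*|\le2/\tau$. It therefore suffices to prove Theorems~\ref{thm:tree} and~\ref{thm:Gnp}(ii) for $b$.

\section{The uniform model}\label{sec:unif}

\subsection{Enumeration}

Let
\[
B(x,y)=\sum_T y^{\beta(T)}\frac{x^{|T|}}{|T|!},
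\]
summed over all trees. Since $b$ is additive over components, $\exp B(x,y)$ counts forests with $y$ marking $b$. Paths with a distinguished end vertex are counted by $\Lambda=\Lambda(x)=x/(1-x)$, and paths by $(x+\Lambda)/2$. Define the entire function $g$ and the polynomials $\phi_j=\phi_j(y)$ by
\begin{equation}\label{eq:g}
g(\lambda,y)=e^{-\lambda}\sum_{\ell\ge0}y^{(\ell-1)_+}\frac{\lambda^\ell}{\ell!}=\sum_{j\ge0}\phi_j\frac{\lambda^j}{j!}.
\end{equation}
Then $g(\lambda,1)=1$, and $\phi_0=1$, $\phi_1=0$, $\phi_2=y-1$.

\begin{proposition}\label{prop:id}
As formal power series in $x$,
\begin{equation}\label{eq:id}
B(x,y)=U\bigl(x\,g(\Lambda,y)\bigr)+\frac{y-1}{2}\bigl(x+\Lambda-x\Lambda^2\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Multiplying \eqref{eq:g} by $e^\lambda$ gives $y^{(\ell-1)_+}=\sum_j\binom{\ell}{j}\phi_j$. So if $T$ is not a path, \eqref{eq:slater} yields
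\[
y^{\beta(T)}=\sum_{(M_v)}\prod_v\phi_{|M_v|},
\]
where we sum over all ways of marking a set $M_v$ of legs at each vertex $v$. As $\phi_1=0$, we may require that every nonempty $M_v$ has at least two elements. The vertex $v$ then has degree at least three, since otherwise $T$ would be a path. Hence the marked legs are distinct components of the graph obtained by deleting all vertices of degree at least three. In particular they are disjoint, and none contains a vertex $v$ with $M_v\neq\emptyset$. Removing them leaves a tree, which we call the \emph{core}.

Conversely, take any tree as core, and attach to each of its vertices a set of $j\ne1$ marked paths, each by an end vertex, with weight $\phi_j$. One vertex together with its paths is counted by $x\sum_j\phi_j\Lambda^j/j!=xg(\Lambda,y)$, so these structures are counted by $U(xg(\Lambda,y))$. Those whose underlying tree is not a path are exactly the marked trees above. They contribute $B(x,y)-y(x+\Lambda)/2$.

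The underlying tree is a path in just two cases. Either the core is a path and nothing is attached, or the core is a single vertex and two paths are attached. These cases contribute $(x+\Lambda)/2$ and $(y-1)x\Lambda^2/2$. Adding the three contributions gives \eqref{eq:id}.
\end{proof}

For example, \eqref{eq:id} gives $4!\,[x^4]B=12y+4y^2$, which counts the twelve paths and four stars on four vertices.

\subsection{Asymptotic analysis}

Put $y=e^s$ with $s$ real and small. The series $U$ is singular at $1/e$, so we solve
\begin{equation}\label{eq:rho}
\rho\, g(\Lambda(\rho),e^s)=1/e .
\end{equation}
At $s=0$ the left side equals $\rho$. The implicit function theorem thus gives a real analytic solution $\rho=\rho(s)=e^{-1-\kappa(s)}$ with $\kappa(0)=0$.

\begin{lemma}\label{lem:mgf}
For trees and for forests, $\E e^{s_nb(H_n)}\sim e^{n\kappa(s_n)}$ for every real sequence $s_n\to0$.
\end{lemma}

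\begin{proof}
Substitute $x=\rho(s)u$. By \eqref{eq:rho} we can write
\[
\delta:=1-e\,x\,g(\Lambda(x),e^s)=(1-u)h_s(u).
\]
Since $2/e<1$, the function $h_s(u)$ is jointly analytic in a neighbourhood of $\{|u|\le2,\ s=0\}$, and $h_0\equiv1$. For small $s$ we therefore have $|h_s-1|\le1/2$, and hence $|\arg h_s|\le\pi/6$, on $|u|\le2$. It follows that $0<|\delta|\le5$ and $|\arg\delta|\le5\pi/6$ for all $u\in\Delta$.

The last term of \eqref{eq:id} is analytic for $|x|<1$. So \eqref{eq:id} and \eqref{eq:U} show that $B(\rho u,e^s)$ is analytic in $\Delta$, and that
\[
B(\rho u,e^s)=a_0(s)+a_1(s)(1-u)+a(s)(1-u)^{3/2}+O(|1-u|^2)
\]
uniformly for $u\in\Delta$ and small $s$. The coefficients are continuous in $s$, and $a(s)=\frac{2\sqrt2}{3}h_s(1)^{3/2}\ne0$. Theorem~\ref{thm:transfer} gives
\[
\E e^{s\,b(H_n)}=\frac{[x^n]B(x,e^s)}{[x^n]B(x,1)}
=\Bigl(\frac{\rho(0)}{\rho(s)}\Bigr)^{n}\,\frac{a(s)+O(n^{-1/2})}{a(0)+O(n^{-1/2})}
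\]
for trees, uniformly in $s$, which proves the claim. For forests, $\exp B(\rho u,e^s)$ has an expansion of the same form with $e^{a_0(s)}a(s)$ in place of $a(s)$, and the same computation applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Set $\mu=\kappa'(0)$ and $\sigma^2=\kappa''(0)$. Lemma~\ref{lem:mgf} with $s_n=t/\sqrt n$ gives
\[
\E\exp\Bigl(t\,\frac{b(H_n)-\mu n}{\sqrt n}\Bigr)\longrightarrow e^{\sigma^2t^2/2}\qquad\text{for every real }t.
\]
Convergence of moment generating functions implies convergence in distribution and convergence of all moments. It remains to evaluate $\mu$ and $\sigma^2$, and to see that $\sigma^2>0$.

By \eqref{eq:g}, $g(\lambda,e^s)$ is the moment generating function of $(P-1)_+$, where $P$ is Poisson with mean $\lambda$. This variable has mean and variance
\[
m(\lambda)=\lambda-1+e^{-\lambda},\qquad v(\lambda)=\lambda^2-m(\lambda)-m(\lambda)^2 .
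\]
Write $\lambda_s=\Lambda(\rho(s))=1/(e^{1+\kappa(s)}-1)$. Then \eqref{eq:rho} reads
\[
\kappa(s)=\log g(\lambda_s,e^s)=m(\lambda_s)\,s+v(\lambda_s)\frac{s^2}{2}+O(s^3),
\]
while $\lambda_s=q-q(1+q)\mu s+O(s^2)$. Comparing coefficients, we obtain $\mu=m(q)$ and
\[
\sigma^2=v(q)-2q(1+q)\mu\, m'(q).
\]
Since $m'(q)=q-\mu$, these are the stated constants, and $\sigma^2>0$.
\end{proof}

\section{The $G(n,p)$ model: proof of Theorem~\ref{thm:Gnp}}\label{sec:Gnp}

If $p=o(1/n)$, the expected number of non-isolated vertices is at most $n^2p=o(n)$. A resolving set omits at most one isolated vertex, so (i) follows from Markov's inequality.

From now on $p=c/n$ with $0<c<1$. Let $K$ be the component of vertex $1$ in $G$, and put $\xi=\beta(K)/|K|\in(0,1]$. Summing the corresponding ratios over all vertices gives $b(G)$. By symmetry, for every function $f$,
\begin{equation}\label{eq:sym}
\E\bigl[b(G)f(b(G))\bigr]=n\,\E\bigl[\xi f(b(G))\bigr],\qquad\text{and in particular}\qquad \E b(G)=n\E\xi .
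\end{equation}

\begin{lemma}\label{lem:mean}
$\E b(G)\sim Cn$, with $C$ as in \eqref{eq:C}.
\end{lemma}

\begin{proof}
Let $z=ce^{-c}<1/e$, and fix a tree $T$ on $\{1,\dots,k\}$. The probability that $K$ equals $T$ after an order-preserving relabelling is
\[
\binom{n-1}{k-1}p^{k-1}(1-p)^{k(n-k)+\binom k2-k+1}\longrightarrow\frac kc\cdot\frac{z^k}{k!}.
\]
These limits sum over all $T$ to $R(z)/c=1$. As $\xi$ is bounded, it follows that $\E\xi\to c^{-1}\partial_yB(z,1)$. Since $\partial_yg(\lambda,1)=m(\lambda)$, differentiating \eqref{eq:id} gives, with $\lambda=\Lambda(z)$,
\[
\partial_yB(z,1)=R(z)\,m(\lambda)+\tfrac12(z+\lambda-z\lambda^2)=cC.\qedhere
\]
\end{proof}

The next lemma produces copies of $G$ that are close to $G$ but independent of what happens near vertex~$1$.

\begin{lemma}\label{lem:coupling}
There are copies $G_0=G$, $G_1$, $G_2$ of $G(n,p)$ and a random variable $L$ on one probability space such that, with $D_j=b(G_j)-b(G_{j+1})$,
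\begin{itemize}
\item[(a)] $G_1$ is independent of $\xi$, and $G_2$ is independent of $(\xi,D_0)$;
\item[(b)] $|D_0|\le L$, $|D_1|\le L$ and $\E L^2\le(1-c)^{-9}$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with $S_0=\{1\}$. Given $S_j$ and $G_j$, let $S_{j+1}$ be the set of vertices in the components of $G_j$ that meet $S_j$. Obtain $G_{j+1}$ from $G_j$ by resampling, independently with edge probability $p$, every pair of vertices that meets $S_{j+1}$. Put $L=|S_3|$. Let $\cF_j$ be generated by the induced subgraphs $G_i[S_{i+1}]$, $i<j$, including their vertex sets.

We claim that $G_j$ is a copy of $G(n,p)$ independent of $\cF_j$. This is trivial for $j=0$. Assume it for $j$ and condition on $\cF_j$, which fixes $S_j$. The event $\{S_{j+1}=S,\ G_j[S]=H\}$ depends only on the pairs that meet $S$. So, given $\cF_{j+1}$, the pairs disjoint from $S_{j+1}$ are still independent edges with probability $p$. All other pairs are resampled, and the claim follows for $j+1$.

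The graphs $G_j$ and $G_{j+1}$ agree outside $S_{j+1}$, and $G_j$ has no edge leaving $S_{j+1}$. Thus $G_j$ is the disjoint union of $G_j[S_{j+1}]$ and $G_{j+1}-S_{j+1}$. Hence $S_{j+2}\supseteq S_{j+1}$ is a union of components in both graphs, and the remaining components coincide. Therefore
\[
D_j=b(G_j[S_{j+2}])-b(G_{j+1}[S_{j+2}]).
\]
Both terms lie in $[0,|S_{j+2}|]$, so $|D_0|,|D_1|\le L$. Furthermore, $\xi$ is determined by $G_0[S_1]$, and $D_0$ by $G_0[S_1]$ and $G_1[S_2]$. Together with the claim, this proves (a).

Finally, $|S_{j+1}|$ is at most the sum, over $v\in S_j$, of the order of the component of $v$ in $G_j$. The claim, the Cauchy--Schwarz inequality and \eqref{eq:comp} give $\E[\,|S_{j+1}|^2\mid\cF_j]\le(1-c)^{-3}|S_j|^2$. Applying this three times completes (b).
\end{proof}

\begin{lemma}\label{lem:var}
The variance $\tau^2=\Var b(G)$ satisfies $\tau^2=n\E[\xi D_0]=\Theta(n)$.
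\end{lemma}

\begin{proof}
By \eqref{eq:sym} and Lemma~\ref{lem:coupling},
\[
\tau^2=n\E[\xi\, b(G_0)]-n\,\E\xi\;\E b(G_1)=n\E[\xi D_0]\le n\E L=O(n).
\]
For the lower bound, condition on the vertex sets of the tree components of order four and on all other components. Each of these trees is then, independently, a path ($\beta=1$) with probability $3/4$ and a star ($\beta=2$) with probability $1/4$. Each contributes $3/16$ to the conditional variance, so
\[
\tau^2\ge\frac3{16}\cdot16\binom n4p^3(1-p)^{4(n-4)+3}\sim\frac{c^3e^{-4c}}{8}\,n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Gnp}(ii)]
Only the bound on $d$ remains. Let $W_j=b(G_j)^*$, and take $h$ and $f$ as in Lemma~\ref{lem:stein}. By \eqref{eq:sym}, Lemma~\ref{lem:coupling}(a) and Lemma~\ref{lem:var},
\[
\E[W_0f(W_0)]=\frac n\tau\,\E\bigl[\xi\,(f(W_0)-f(W_1))\bigr],\qquad
\E f'(W_0)=\frac n{\tau^2}\,\E\bigl[\xi D_0f'(W_2)\bigr].
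\]
The mean value theorem gives $f(W_0)-f(W_1)=f'(\theta)D_0/\tau$ for some $\theta$ between $W_0$ and $W_1$, and $|\theta-W_2|\le(|D_0|+|D_1|)/\tau\le2L/\tau$. Subtracting the two identities, we get
\[
|\E h(W_0)-\E h(N)|\le\frac n{\tau^2}\,\E\bigl[\xi\,|D_0|\,|f'(W_2)-f'(\theta)|\bigr]\le\frac{4n\,\E L^2}{\tau^3}=O(n^{-1/2}),
\]
uniformly in $h$.
\end{proof}

\begin{remark}\label{rem:C}
In the notation of \eqref{eq:C}, the constant in \cite[Lemma 4.1]{MR} is
\[
e^{-c}\Bigl(1+c-\sum_{k\ge3}\frac{c^k-(c-\lambda)^k}{k!}-\frac\lambda2\Bigr)
=e^{-\lambda}-1+e^{-c}\Bigl(1+c+c\lambda+\frac{\lambda-\lambda^2}{2}\Bigr).
\]
This equals $C$, because $e^{-c}=z/c$ and $z(1+\lambda)=\lambda$. As $c\to1$ it tends to $0.553397\ldots$, in agreement with Figure 1 of~\cite{MR}. The closed form displayed in \cite[Theorem 1.2]{MR} is smaller by $\frac12e^{-c}(e^z-1+3\lambda)$ and tends to $0.150\ldots$. It cannot be correct, since isolated vertices alone force $C\ge e^{-c}$.
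\end{remark}

\end{document}
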